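# Deformation types of moduli spaces of sheaves on Kodaira surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract:** The moduli spaces of stably irreducible sheaves on a primary Kodaira surface are compact holomorphic symplectic manifolds. We classify those of dimension $2n\ge 6$ up to deformation, in a range which includes all prime ranks $r$ and all ranks coprime to $n$. The complete invariants are $n$, $r$, the degree of the surface, and a divisor $m$ of $\gcd(r,n)$. All four are invariants of the homotopy type. In this range the moduli space deforms to an unramified cover of a Douady space of points exactly when $m=1$. The proof passes to spectral curves in an abelian surface, and then deforms that surface.

## 1. Introduction

The purpose of this paper is to determine the deformation types of compact moduli spaces of sheaves on primary Kodaira surfaces. These are the only compact symplectic surfaces besides K3 surfaces and tori. For K3 and abelian surfaces the answer is due to Mukai, O'Grady and Yoshioka [Mu, OG, Y]: the moduli spaces deform to Hilbert schemes of points (times a torus, in the abelian case), and so forget the rank of the sheaves. We will see that on a Kodaira surface the rank is remembered.

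A primary Kodaira surface $X$ is a topologically non-trivial principal elliptic bundle over an elliptic curve. Its *degree* $d$ is given by $H_1(X,\mathbb Z)=\mathbb Z^3\oplus\mathbb Z/d$. A *type* $v=(r,\delta,c_2)$ consists of a rank, a determinant line bundle and a second Chern class; we write $c_1=c_1(\delta)$. A torsion-free sheaf is *irreducible* if it has no subsheaf of smaller positive rank, and $v$ is *stably irreducible* if every torsion-free sheaf of type $v$ is irreducible. Toma [To] showed that these sheaves then form a compact holomorphic symplectic manifold $M(X,v)$, of dimension
$$2n=2rc_2-(r-1)c_1^2 .$$
For $r=1$ it is the Douady space $X^{[n]}$.

Earlier work on the geometry of these manifolds concerns rank two. Aprodu, Moraru and Toma [AMT] showed that for $n=1$ one again obtains a Kodaira surface. Boulter [Bou] showed, in all positive dimensions, that the spaces are not Kähler and have no simply connected component. He asked whether they deform to Douady spaces, and how they fit into the classification of symplectic manifolds by deformation type.

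The answer involves the integer
$$m=\gcd\Big\{\,r,\ \int_X c_1\cup a\cup b\ :\ a,b\in H^1(X,\mathbb Z)\Big\},$$
which divides $\gcd(r,n)$. Call $v$ *primitive* if no prime factor of $r$ divides $c_1$ modulo torsion. This is automatic when $r$ is prime or coprime to $n$.

Our main result, Theorem (5.2), concerns primitive types with $n\ge3$. It says that **$(n,d,r,m)$ is an invariant of the homotopy type of $M(X,v)$, and determines its deformation type whenever $m$ is coprime to $\gcd(r,n)/m$.** Every quadruple with $m\mid\gcd(r,n)$ occurs. In rank two, for example, and for given $d$, there is exactly one deformation type when $n$ is odd, and there are exactly two when $n$ is even. Theorem (5.3) and Corollary (5.4) give the relation to Douady spaces. For primitive types with $n\geq 3$ it is as follows.

| | $r=1$ | $r\ge2,\ m=1$ | $m>1$ |
|---|---|---|---|
| Deforms to a Douady space | yes | no | no |
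| Deforms to a finite unramified cover of one | yes | yes, of degree $r^2$ | no |

We use the spectral curves and twisted Fourier–Mukai transform of [BM, Be, BHT], and the Tate–Shafarevich twists of a family of Jacobians, as in [DP, Ma]. They exhibit $M(X,v)$ inside a twist of a moduli space of sheaves on a product of two elliptic curves. The main new step is to carry this twist along a deformation of the product to an abelian surface which is not attached to any Kodaira surface. There all the curves are integral, and the topology can be computed. When $m=1$ the deformation can be continued to a second product, where the sheaves have rank one.

Section 2 describes the spectral correspondence and the deformations obtained by moving $X$. Section 3 deforms the abelian surface, and Section 4 computes the fundamental group and the second cohomology. The classification is in Section 5, and Section 6 lists the cases that remain.

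Throughout, $n\ge2$, and (co)homology is integral unless otherwise stated. Deformation equivalence is the relation generated by being fibres of one proper holomorphic submersion over a connected base.

## 2. Sheaves on a Kodaira surface and their spectral curves

*2.a Invariants.* Let $\pi:X\to B$ have fibre $T$, and set $\hat T=\mathrm{Pic}^0(T)$. The Chern class of $\pi$ in $H^2(B,H_1(T))=H_1(T)$ is $d$ times a primitive vector. Let $\gamma\in H^1(T)=H_1(\hat T)$ be Poincaré dual to that vector. Choose oriented bases $\gamma,\gamma'$ of $H_1(\hat T)$ and $\beta_1,\beta_2$ of $H_1(B)$.

We recall some facts from [Br] and [AMT, §2]. The torsion of $H^2(X)$ is generated by the class of a fibre, and the quotient is $H^1(B)\otimes H^1(T)$. Restriction to the fibres gives an exact sequence
$$0\to \mathrm{Pic}(B)\to \mathrm{Pic}(X)\to \mathrm{Mor}(B,\hat T)\to0,\qquad \delta\mapsto\sigma_\delta. \tag{2.1}$$
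The map $\varphi:H_1(B)\to H_1(\hat T)$ induced by $\sigma_\delta$ is $c_1$ modulo torsion, and $c_1^2=-2\det\varphi$. Write $\varphi\beta_j=y_j\gamma+x_j\gamma'$ and $k=-ch_2$. Then
$$n=rk-\det\varphi,\qquad \det\varphi=y_1x_2-y_2x_1,\qquad m=\gcd(r,x_1,x_2). \tag{2.2}$$
The last formula holds because $H^1(X)$ is generated by $\pi^*H^1(B)$ and a class restricting to $\gamma$. The type is primitive when $\gcd(m,y_1,y_2)=1$.

If $r\ge2$ divides $\varphi$, then a direct sum of rank one sheaves has type $v$. So a stably irreducible type with $r\geq2$ has $\varphi\ne0$, and is primitive if $r$ is prime.

*2.b Families of Jacobians and their twists.* Let $J$ be an abelian surface, and $\mathcal L$ an ample line bundle with primitive class $L$, where $L^2=2n$. Let $N(\mathcal L)$ be the moduli space of stable one-dimensional sheaves with $\chi=1$ and Fitting support in $P=|\mathcal L|\simeq\mathbb P^{n-1}$. Stability means that every proper subsheaf has $\chi\le0$. We use the following results of [Mu] and [Y, Theorems 0.1, 0.2].

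- $N(\mathcal L)$ is smooth and projective of dimension $2n$ and has a universal sheaf. These varieties form a smooth proper family as $(J,\mathcal L)$ varies.
- The determinant of the Fourier–Mukai transform is a map $s$ from $N(\mathcal L)$ to a torsor under $J$. For $n\ge3$ its fibre $K$ is an irreducible symplectic manifold with $b_2(K)=7$.

When all curves in $P$ are integral, the fibres of $N(\mathcal L)\to P$ are compactified Jacobians, which are integral of dimension $n+1$ [AIK]. By specialisation, $N(\mathcal L)$ and its fibres over $P$ are always connected.

Now let $p:\mathcal C\to S$ be a family of such linear systems, with general member smooth or a specialisation of such a family. Let $N^0\to S$ be the family of moduli spaces. The sheaf
$$\mathcal A=R^1p_*\mathcal O/R^1p_*\mathbb Z$$
consists of the line bundles of degree zero on every component of every curve. It acts on $N^0$ by tensor product. The transpose of the restriction of one-forms defines a norm $\mathrm{Nm}$ from $\mathcal A$ to $J$, which on $R^1p_*\mathbb Z$ is the Gysin map to $H_1(J)$. Its restriction to $\hat J=\mathrm{Pic}^0(J)$ is an isogeny $\psi:\hat J\to J$. If $F_x$ is the translate of $F$ by $x\in J$, then
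$$s(F\otimes\zeta)=s(F)+\mathrm{Nm}(\zeta),\qquad s(F_x)=s(F)+x. \tag{2.3}$$
The first identity is clear for divisors on smooth curves, and extends by continuity. The second holds because the transform has rank $\chi=1$.

A torsor $\mathfrak t\in H^1(S,\mathcal A)$ reglues $N^0$ to a space $N\to S$, its *twist*. It has a Chern class $c(\mathfrak t)\in H^2(S,R^1p_*\mathbb Z)$. We say that $c\in H^2(S,R^1p_*\mathbb Z)$ *represents* $H\in H^3(\mathcal C)$ if, in the Leray spectral sequence, $d_2c=0$, $H\in F^2$, and the two have the same image in $E_\infty^{2,1}$.

*2.c The spectral correspondence.* From now on $J=B\times\hat T$ and $\Lambda=H_1(J)$. The fibrewise Fourier–Mukai transforms glue to an equivalence $\Phi$ from the derived category of $X$ to that of $\alpha$-twisted sheaves on $J$ [Be, BHT]. There is a transform $\Psi$ in the other direction, with $\Psi\Phi=[-1]$ and $\Phi\Psi=[-1]$. Both take sheaves to complexes in degrees $0$ and $1$.

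The gerbe $\alpha$ is glued from the pull-backs of the Poincaré bundle by the transition functions of $X$. Its class in $H^3(J)$ is therefore, up to sign, the Chern class of $X$, viewed in $H^2(B)\otimes H^1(\hat T)$. In other words, it is the pull-back $H$ of $d$ times a generator of the top cohomology of the real three-torus $\Lambda_{\mathbb R}/(\mathbb R\gamma+\Lambda)$. We absorb universal signs into the choice of generator.

An irreducible torsion-free sheaf $E$ is semistable on the general fibre. Indeed, its fibre degree is zero, so instability would give $\pi_*E\ne0$, and hence a subsheaf of rank one. Thus $\Phi^0E$, being torsion-free and generically zero, vanishes. The sheaf $F=\Phi^1E$ is supported on an effective divisor $C$, the *spectral curve*, with
$$C\cdot\hat T=\mathrm{rk}\,E,\qquad C\cdot B=-ch_2(E),\qquad \textstyle\sum (C\cap \hat T_b)=\sigma_{\det E}(b) \tag{2.4}$$
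for general $b\in B$. For the second formula, compute $\chi(E',E)=ch_2(E)$ on $J$, for a general $E'\in \mathrm{Pic}^0(X)$.

The *horizontal part* of $C$ is what remains after removing the fibres $\hat T_b$. If $x$ is a smooth point of $C$ on the horizontal part, over $b$, then $\Psi(\mathcal O_x)$ is a line bundle on $\pi^{-1}(b)$. Hence
$$\det\Psi(F(x))=\det\Psi(F)\otimes\pi^*\mathcal O(b). \tag{2.5}$$

Let $S$ be the family of all effective divisors satisfying (2.4) for the type $v$. These conditions fix $\mathcal O(C)$ up to $\mathrm{Pic}^0(B)$. Its class is the alternating form on $\Lambda$ given by
$$L(\beta_1,\beta_2)=k,\quad L(\gamma,\gamma')=r,\quad L(\beta_j,\gamma)=x_j,\quad L(\beta_j,\gamma')=-y_j. \tag{2.6}$$
So $L^2=2n$, the class $L$ is ample, and $S$ is a $\mathbb P^{n-1}$-bundle over $\mathrm{Pic}^0(B)$.

**Lemma (2.7).** *The type $v$ is stably irreducible if and only if every $C\in S$ has integral horizontal part. In that case $L$ is primitive.*

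*Proof:* A reducible sheaf has a filtration with at least two irreducible torsion-free quotients. By additivity of (2.4), the sum of their spectral curves lies in $S$.

Conversely, suppose that $C\in S$ has integral horizontal components $C_1,\dots,C_j$, listed with multiplicity, and $j\ge2$. The gerbe is trivial on each $C_i$. A twisted line bundle on $C_i$ is finite and flat over $B$, so it transforms to a vector bundle $E_i$. Replace $E_1$ by a subsheaf whose colength is the number of fibres in $C$. Then $\bigoplus E_i$ has type $v$, except that its determinant may differ by an element of $\pi^*\mathrm{Pic}(B)$. This is corrected by (2.5).

Finally, every curve of class $L$ has a translate in $S$, and a divisible class contains a multiple curve. ∎

Fix a stably irreducible $v$. Let $N_X$ be the moduli space obtained by letting the determinant vary in $\delta\otimes\pi^*\mathrm{Pic}^0(B)$. The determinant makes it a fibre bundle with fibre $M(X,v)$.

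**Theorem (2.8).** *$N_X$ is the twist of $N^0\to S$ by a torsor whose Chern class represents $H$.*

*Proof:* Call a sheaf on $J$ *vertical* if it is supported on finitely many fibres. Over small discs in $B$ the gerbe is trivialised, up to line bundles of fibre degree zero. So a vertical twisted sheaf $V$ has an Euler characteristic, and
$$\chi(V)=\mathrm{mult}(\Psi^0V)-\mathrm{mult}(\Psi^1V),$$
where mult is the total multiplicity along fibres of $\pi$. Call $F$ *admissible* if its vertical subsheaves have $\chi\le0$ and its non-zero vertical quotients have $\chi>0$.

Let $E\in N_X$ and $F=\Phi^1E$. For a vertical subsheaf $V\subset F$, the sheaf $\Psi^0V\subset E$ is torsion, hence zero, and $\chi(V)\le0$. For a non-zero vertical quotient $V$ we have $\Psi^1V=0$. Then $\Psi^0V$ is non-zero and killed by $\Phi^0$, so it is not of finite length, and $\chi(V)>0$. Thus $F$ is admissible.

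Conversely, let $F$ be admissible with support in $S$. If $\Psi^1F\neq0$, it maps onto some $\mathcal O_x$. This gives a non-zero map from $F$ to $\Phi(\mathcal O_x)$, a line bundle of degree zero on a fibre, whose image contradicts admissibility. So $E=\Psi F$ is a sheaf. Its torsion $E'$ lies on fibres, and $\Phi^0$ kills both $E'$ and $E/E'$. If $E'\ne0$, then $\Phi^1E'\subset F$ has $\chi=\mathrm{mult}(E')>0$. Hence $E$ is torsion-free.

Since $R^2p_*\mathcal O^*=0$, locally on $S$ there is a twisted line bundle $\tau$ on $\mathcal C$. Since $R^1p_*\mathcal O^*\to R^2p_*\mathbb Z$ is onto, we can take $\tau$ of degree zero on all vertical components. By Lemma (2.7), a subsheaf of a sheaf with support in $S$ is vertical or has vertical quotient. So an untwisted $F$ with $\chi=1$ is stable exactly when $F\otimes\tau$ is admissible.

The determinant of $\Psi(F\otimes\tau)$ lies in $\delta\otimes\pi^*\mathrm{Pic}^j(B)$, and $j$ is independent of $F$ because the fibres of $N^0$ are connected. By (2.5), raising the horizontal degree of $\tau$ by one raises $j$ by one. We normalise $\tau$ by $j=0$. The normalised $\tau$ form an $\mathcal A$-torsor $\mathfrak t$, and $F\mapsto\Psi(F\otimes\tau)$ is a bijection from the twist of $N^0$ to $N_X$. It is holomorphic, as one sees by transforming the universal sheaf, and hence biholomorphic.

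It remains to find the Chern class. The cone of $\tau_{\le1}Rp_*\mathbb Z\to Rp_*\mathcal O$ has cohomology sheaves $\mathcal O_S^*$ and $\mathcal A$, and maps to $Rp_*\mathcal O^*$. As $\mathfrak t$ is a reduction of the torsor of trivialisations of $\alpha$, the pair $(\alpha,\mathfrak t)$ lifts to the second hypercohomology of this cone. The boundary of the lift, in $H^3(S,\tau_{\le1}Rp_*\mathbb Z)$, maps both to $H$ and to $c(\mathfrak t)$. ∎

*2.d Moving the Kodaira surface.* The construction of Theorem (2.8) applies unchanged to a holomorphic family of pairs $(X,v)$ of stably irreducible type. It shows that the spaces $N_X$, and so the spaces $M(X,v)$, form a smooth proper family. Following O'Grady and Yoshioka [OG, Y], we alternate such deformations with tensor products.

**Proposition (2.9).** *For primitive stably irreducible types, the deformation type of $M(X,v)$ depends only on $n,d,r$ and the matrix $\varphi$ modulo $r$.*

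*Proof:* Kodaira surfaces of degree $d$ form a connected family, which settles $r=1$. Let $r\ge2$, so that $\det\varphi>0$.

First fix the matrix $\varphi$. A point of the upper half-plane defines a complex structure on $B$, which $\varphi$ transports to $\hat T$. By Lemma (2.7) and the properness of relative Hilbert schemes, stable irreducibility fails on a closed analytic subset $\Sigma_\varphi$. This subset is proper, so it is discrete, and its complement is connected.

Over each point of the complement, the bundles $X$ with the given Chern class form a connected family. So do the line bundles $\delta$ with given $c_1$. Thus only the torsion part of $c_1$ could matter.

Tensoring by $\pi^*\mathcal O(b)$ changes $c_1$ by $r$ times the fibre class. We can also twist $X$ by a loop of flat $T$-bundles. The monodromy is translation by a smooth homomorphism $\kappa:B\to T$. It changes $c_1$ by $\pm\langle\varphi,\kappa\rangle$ times the fibre class, for the perfect pairing between $H^1(B)\otimes H^1(T)$ and $H^1(B)\otimes H_1(T)$. As $v$ is primitive, these changes generate all the torsion.

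Now let $\varphi'\equiv\varphi \pmod r$. Consider the real matrices $\varphi''$ for which both $\varphi^{-1}\varphi''$ and $\varphi'^{-1}\varphi''$ have non-real eigenvalues. They form an open cone. It is non-empty: take $\varphi''=\varphi R$, with $R$ a rotation close to one for which $\mathrm{tr}(\varphi'^{-1}\varphi R)=0$. On a dense open subcone, the fixed points of the two matrices in the upper half-plane avoid $\Sigma_\varphi$ and $\Sigma_{\varphi'}$ respectively. This subcone contains an integer matrix $\varphi''\equiv\varphi\pmod r$.

At the first fixed point, $\varphi$ and $\varphi''$ are both holomorphic. By (2.1), $(\varphi''-\varphi)/r$ comes from a line bundle, and tensoring by it identifies moduli spaces for $\varphi$ and $\varphi''$. The second fixed point does the same for $\varphi'$ and $\varphi''$. ∎

**Corollary (2.10).** *If $v$ is primitive and $m$ is coprime to $\gcd(r,n)/m$, the deformation type of $M(X,v)$ depends only on $(n,d,r,m)$.*

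*Proof:* Changes of basis multiply $\varphi$ on the right by $SL_2(\mathbb Z)$, and add multiples of the row $x$ to the row $y$. By the Chinese remainder theorem we may work modulo each prime power $l^a$ exactly dividing $r$. There $\det\varphi\equiv-n$.

If $l\nmid m$, we can arrange $x=(0,1)$, and then $y=(-n,0)$. If $l\mid m$, we can arrange $y=(1,0)$ and $x=(x_1,-n)$. In this case the hypothesis gives $\gcd(x_1,n,l^a)=\gcd(n,l^a)$, so a column operation makes $x_1=0$. ∎

## 3. Deforming the abelian surface

*3.a The family of twists.* Keep $\Lambda$ and $L$ fixed. A point $t$ of the Siegel space of $(\Lambda,L)$ defines a complex vector space $V_t$ and a polarised surface $J_t=V_t/\Lambda$. Let $t_0$ correspond to $B\times\hat T$. Call $t$ *good* if all curves of class $L$ on $J_t$ are integral. Since $L$ is primitive, the good points form the complement of a proper analytic subset.

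Let $\Gamma\subset\Lambda_{\mathbb Q}$ be spanned by $g_j=(r\beta_j+\varphi\beta_j)/n$, for $j=1,2$. By (2.6),
$$L(g_j,\gamma)=L(g_j,\gamma')=0,\qquad L(g_1,g_2)=r/n, \tag{3.1}$$
and the forms $b_j=L(g_j,\cdot)$ are a basis of $H^1(B)$. In particular, translation by $\Gamma$ preserves every line bundle of class $L$.

The complex line $\ell_t\subset V_t$ spanned by $\gamma$ meets the $L$-orthogonal of $\gamma$ in $\mathbb R\gamma$. Hence $\Gamma_{\mathbb R}\to V_t/\ell_t$ is an isomorphism. We use it to give $\Gamma_{\mathbb R}$ a complex structure, and set $B_t=\Gamma_{\mathbb R}/\Gamma$.

Choose line bundles $\mathcal L_t$ of class $L$, holomorphic in $t$, with $|\mathcal L_{t_0}|\subset S$. Let $\mathcal C(\mathcal L_t)$ be the universal curve over $|\mathcal L_t|$. Define
$$S_t,\ \ \mathcal C_t,\ \ N^0_t,\ \ Z_t\quad\text{as}\quad(\,\ast\times\Gamma_{\mathbb R})/\Gamma,\qquad \ast=|\mathcal L_t|,\ \ \mathcal C(\mathcal L_t),\ \ N(\mathcal L_t),\ \ J_t. \tag{3.2}$$
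Here $g\in\Gamma$ translates the first factor by $-g$ and the second by $g$. These spaces vary holomorphically with $t$. At $t_0$, sending $(C,a)$ to $C+a$ recovers the spaces of Section 2.c.

There is a holomorphic map $\mathcal C_t\to Z_t$, and a smooth homomorphism $\epsilon:Z_t\to J_t$ given by $(x,a)\mapsto x+a$. We pull classes back from $J$ to $\mathcal C_t$ by their composite.

When $m=1$ we single out a second point $t_1$. Choose $\gamma''\in\Lambda$ with $L(\gamma,\gamma'')=1$. Then there is an orthogonal splitting $\Lambda=\langle\gamma,\gamma''\rangle\oplus\Lambda'$. The projection $\langle\gamma,\gamma'\rangle\to\langle\gamma,\gamma''\rangle$ has determinant $r$. Choose $t_1$ so that both summands span complex lines,
$$J_{t_1}=B'\times\hat T',\qquad H_1(B')=\Lambda',$$
and so that this projection is a holomorphic isogeny $\hat T\to\hat T'$. If $r=1$ we take $t_1=t_0$.

Let $Y\to B'$ be a Kodaira surface with fibre $T'$ whose gerbe has class $H$, with $Y=X$ if $r=1$. It has degree $d$. Since $L\cdot\hat T'=1$, the curves of class $L$ are the spectral curves of rank one sheaves on $Y$, and
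$$N_Y=Y^{[n]}\times \mathrm{Pic}^0(B').$$
The lattice playing the role of $\Gamma$ for $Y$ is $\Gamma'=\frac1n\Lambda'$.

Now $\Gamma$ pairs integrally with $\Lambda$ and is orthogonal to $\gamma$, so $\Gamma\subset\Gamma'\oplus\mathbb Z\gamma$. By (3.1) its projection to $\Gamma'$ has index $r$. Translation by $\gamma$ is trivial, and $H$ is pulled back from $\Lambda_{\mathbb R}/\mathbb R\gamma$. Therefore the spaces (3.2) at $t_1$, with the class $H$, are pulled back from those of $Y$ by an isogeny of degree $r$.

Let $\mathfrak t_0$ be the torsor of Theorem (2.8) for $X$, and $\mathfrak t_1$ the pull-back of the torsor for $Y$. The twist by $\mathfrak t_1$ is $W\times \mathrm{Pic}^0(B')$, where $W\to Y^{[n]}$ is unramified of degree $r$.

Call $t_0$, and $t_1$ when $m=1$, the *special points*. Choose a simply connected domain $\Delta\subset\mathbb C$ with a holomorphic map to Siegel space, which passes once through each special point and otherwise through good points only. To find one, complexify a polynomial arc through the special points and a good point; the bad parameters are then discrete. Write $\mathcal S$, $\mathcal C$, $\mathcal Z$ for the total spaces over $\Delta$.

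**Proposition (3.3).** *There is a torsor $\mathfrak t\in H^1(\mathcal S,\mathcal A)$ which restricts to $\mathfrak t_i$ at each special point $t_i$, and whose Chern class represents $H$.*

*Proof:* Choose $\omega\in H^2(J)$ with $\omega\cdot L=1$. It gives a splitting $R^2p_*\mathbb Z=\mathbb Z\oplus\mathcal Q$, with $\mathcal Q$ supported over the special points and $d_2=0$ on the first summand. As $\Delta$ is contractible, $H^1(\mathcal S,R^2p_*\mathbb Z)$ injects into the sum of the corresponding groups at the special points. There $H$ lies in $F^2$, so it does on $\mathcal C$.

Let $c$ represent $H$. At $t_i$, the difference $c-c(\mathfrak t_i)$ is $d_2$ of a section of $\mathcal Q$. That section extends by zero, so we may assume that $c$ restricts to $c(\mathfrak t_i)$.

The composite of $\epsilon$ with $V_t\to V_t/\ell_t$ is a complex linear function $z$ on the universal cover of $Z_t$. The constant form $H$ is divisible by $\mathrm dz\wedge\mathrm d\bar z$, so it has no $(0,3)$ part. As $\Delta$ is Stein, $H$ maps to zero in $H^3(\mathcal Z,\mathcal O)$, and hence in $H^3(\mathcal C,\mathcal O)$. Since $R^2p_*\mathcal O=0$, it follows that $c$ maps to zero in $H^2(\mathcal S,R^1p_*\mathcal O)$. So $c$ is the Chern class of a torsor.

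This torsor differs from $\mathfrak t_i$ by an element of $H^1(S_{t_i},R^1p_*\mathcal O)$. The ideal sequence of the universal curve, split by the norm, gives $R^1p_*\mathcal O\simeq\mathcal O^2\oplus\Omega^1_{S_t/B_t}$ on $S_t$. The dimension of its $H^1$ is independent of $t$. By base change and Cartan's Theorem B, the differences extend to $\mathcal S$, and we subtract them. ∎

*3.b Fixing the determinant.* Let $\mathcal N\to\mathcal S$ be the twist by $\mathfrak t$, with fibres $N_t$ over $\Delta$. By (2.3), $s$ defines a $\hat J_t$-equivariant map $s:\mathcal N\to\mathcal J$, where $\mathcal J$ is a principal bundle over $\mathcal S$ with group $J_t$.

Put $\xi=p_*[\mathrm{pt}]\in H^2(S_t)$, where $[\mathrm{pt}]\in H^4(J)$. It restricts to the hyperplane class of $|\mathcal L_t|$. Before twisting, $\mathcal J$ has finite monodromy, and $H^2(S_t)$ is torsion-free. So the Chern class of $\mathcal J$ is $\mathrm{Nm}\,c(\mathfrak t)$. Its pairing with $b\in H^1(J)$ is $\pm p_*(H\cup b)$, which gives
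$$c(\mathcal J)=\pm d\,\xi\otimes\gamma. \tag{3.4}$$

Regard $\hat T$ as a real subtorus of every $J_t$, with quotient $B$. By (3.4), $\mathcal J$ has a smooth reduction $\mathcal T\subset\mathcal J$ to the group $\hat T$. Set $\mathcal M=s^{-1}(\mathcal T)$. Thus $M_t$ is a fibre of a smooth equivariant map $N_t\to B$.

For $r\ge2$ we choose the reduction so that $M_{t_0}=M(X,v)$, as follows. By Lemma (2.7), $(J_{t_0},L)$ is not a polarised product, so the general curve in $S$ is smooth [BL, §10.1]. On the Jacobian of such a curve, (2.3) and (2.5) show that the determinant and the map $N_X\to\mathcal J/\hat T$ differ by a constant. Their difference therefore descends to a meromorphic section of $\mathcal J/\hat T$ over $S$. It is holomorphic because the fibres are tori. This section defines $\mathcal T$ at $t_0$, and we extend it smoothly over $\Delta$.

In general $M_t$ is not a complex submanifold of $N_t$, so we must give it a complex structure. Keep the original complex structure on $\hat T$, and lift it to $G=\psi^{-1}(\hat T)\subset\hat J$. The bundle $\mathcal T$ admits a holomorphic structure, because $H^2(\mathcal S,\mathcal O)=0$. This structure can be prescribed at the special points, because $H^1(\mathcal S,\mathcal O)$ maps onto the sum of the groups $H^1(S_{t_i},\mathcal O)$. At $t_0$, for $r\ge2$, we take the one induced from $\mathcal J$. At $t_1$ we take the one pulled back by the covering $\mathcal T\to\mathcal J/B'$.

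Locally on $\mathcal S$, choose holomorphic sections $j$ of $\mathcal J$ and $j'$ of $\mathcal T$, and a smooth map $y$ to $\hat J$ with $\psi(y)=j'-j$. By equivariance, $K_j=s^{-1}(j)$ is a complex manifold, submersive over $\Delta$. We use as charts the diffeomorphisms onto open sets
$$(K_j\times G)/\ker\psi\longrightarrow\mathcal M,\qquad (F,g)\mapsto F\otimes y\otimes g. \tag{3.5}$$
Changing $j$ by $\psi(y_0)$, with $y_0$ holomorphic, replaces $K_j$ by $K_j\otimes y_0$ and $y$ by $y-y_0$. Changing $j'$, or the lift $y$, translates $g$ by a holomorphic function. So the charts are compatible, and $\mathcal M\to\Delta$ is a proper holomorphic submersion.

**Theorem (3.6).** *$M(X,v)$ is deformation equivalent to $M_t$ for good $t\in\Delta$. If $m=1$, it is deformation equivalent to an unramified cover of $X^{[n]}$ of degree $r^2$.*

*Proof:* For $r\geq2$ we have $M_{t_0}=M(X,v)$ by construction.

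Suppose $m=1$, so that $N_{t_1}=W\times \mathrm{Pic}^0(B')$. Since $L\cdot\hat T'=1$, the isogeny $\psi$ maps $\mathrm{Pic}^0(B')$ isomorphically to $B'$. The map $B'\to J/\hat T$ has degree $r$. Hence the projection $M_{t_1}\to W$ is a covering of degree $r$.

This projection is holomorphic in the charts (3.5). Indeed, by our choices $j'-j$ is holomorphic modulo $B'$, and $\hat T\to\hat T'$ is holomorphic. So $y$ and $g$ are holomorphic modulo $\mathrm{Pic}^0(B')$.

Thus $M_{t_1}$ is an unramified cover of $Y^{[n]}$ of degree $r^2$, and $Y$ deforms to $X$. For $r=1$ this shows $M_{t_0}\simeq X^{[n]}$, which completes the first assertion. ∎

## 4. The topology of the moduli spaces

Fix a good $t$ and drop it from the notation. Let $f:N\to S$ and $f_M:M\to S$ be the projections, and put $\mathcal H=R^1p_*\mathbb Z$. Let $P\simeq\mathbb P^{n-1}$ be a fibre of $S\to B_t$; a subscript $P$ denotes restriction to it. Let $a_1,a_2\in H^1(S)$ be dual to $g_1,g_2$. Let $L^\perp\subset H^2(J)$ be the orthogonal of $L$, with the quadratic form $q(u)=u^2/2$. This lattice is the sum of two hyperbolic planes and $\langle-2n\rangle$.

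By the Lefschetz theorem, the pair $(P\times J,\mathcal C_P)$ is $n$-connected, and hence so is $(S\times J,\mathcal C)$. Also $H^*(S)\to H^*(\mathcal C)$ is split by $p_*(\omega\cup\cdot)$. Therefore
$$H^0(S,\mathcal H)=H^1(J),\qquad H^1(S,\mathcal H)\supset L^\perp\oplus\big(H^1(S)\otimes H^1(J)\big). \tag{4.1}$$
The inclusion has torsion-free cokernel, and is an equality for $n\ge3$. The corresponding statements hold over $P$.

*4.a The fundamental group.*

**Lemma (4.2).** *Let $U$ be a small contractible neighbourhood of $C\in S$. The Abel map gives $\pi_1(N_U)\simeq H_1(C)$, and $\pi_1(M_U)$ is the kernel of the surjection $H_1(C)\to H_1(B)$. Consequently $R^1f_*\mathbb Z=\mathcal H$, $R^1f_{M*}\mathbb Z=\mathcal H/H^1(B)$, and $R^2f_{M*}\mathbb Z$ has torsion-free stalks.*

*Proof:* Loops in the manifold $N_U$ can be pushed off the singular fibres, and $f$ has a section over $U$. So $\pi_1(N_U)$ is generated by the fundamental group of a smooth fibre. It is therefore abelian, and $H_1(C)=H_1(\mathcal C_U)$ maps onto it.

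A map $\mathcal C_U\to S^1$ extends by summation to the relative Hilbert scheme of $j$ points. For large $j$ this is a projective bundle over $N_U$ [AK]. So every class in $H^1(\mathcal C_U)$ comes from $N_U$. As $H_1(C)$ is free, the surjection is injective. The rest follows from the fibration $M_U\to N_U\to B$. ∎

**Proposition (4.3).** *$M$ is connected, and $\pi_1(M)\simeq\pi_1(\mathcal T)\simeq\mathbb Z^3\oplus\mathbb Z/d$.*

*Proof:* As $P$ is simply connected and $f$ has local sections, $\pi_1(N_P)$ is generated by a smooth fibre, and so is abelian. For every $j$, Lemma (4.2) and the Lefschetz theorem give $H^0(P,R^1f_*\mathbb Z/j)=H^1(J,\mathbb Z/j)$. Comparing Leray sequences, $s:N_P\to\mathcal J_P$ is an isomorphism on $H^1(\cdot,\mathbb Z/j)$, and hence on $\pi_1$.

Fibring over $B_t$ gives $\pi_1(N)\simeq\pi_1(\mathcal J)$. Fibring over $B$ then shows that $M$ is connected, with $\pi_1(M)\simeq\pi_1(\mathcal T)$. By (3.4), $\mathcal T$ is the product of a circle with the quotient by $\mathbb Z/d\subset S^1$ of an $S^{2n-1}$-bundle over $B_t$. ∎

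*4.b The second cohomology.* The maps that reglue $N^0$ are locally homotopic to the identity. So the Leray spectral sequences of $N$ and $N^0$ have the same $E_2$ term. A local section of $\mathcal H$ defines a circle action on the fibres, and so a contraction $R^if_*\mathbb R\to R^{i-1}f_*\mathbb R$. Let $\iota_c$ be cup product with $c=c(\mathfrak t)$ followed by this contraction.

**Lemma (4.4).** *With real coefficients, the differentials for $N$ and $N^0$ satisfy $d_2=d_2^0\pm\iota_c$.*

*Proof:* Represent $\mathfrak t$ by $\tau_{ij}=\exp\zeta_{ij}$. Let $I_{ij}$ be the homotopy operator of the flow of $\zeta_{ij}$, so that $\tau_{ij}^*-1=\mathrm dI_{ij}+I_{ij}\mathrm d$. The Čech differentials are related by $\partial=\partial^0+(\tau^*-1)\cup$.

Represent a class in $E_2$ by a cochain $e$ of closed forms with $\partial^0e=\mathrm de'$. Then $d_2^0[e]=[\partial^0e']$, and $\partial e=\mathrm d(e'+I\cup e)$. Modulo exact forms,
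$$\partial(e'+I\cup e)=\partial^0e'+(I_{ij}+\tau_{ij}^*I_{jk}-I_{ik})\cup e .$$
The operator in brackets integrates over a loop of class $\zeta_{ij}+\zeta_{jk}-\zeta_{ik}=c_{ijk}$. ∎

Let $z,w\in H^1(\hat T)$ be dual to $\gamma,\gamma'$. By (3.4), $d_2z=\pm d\,\xi$ and $d_2w=0$ for $f_M$. So $a_1,a_2,w$ give a basis of $H^1(M)$. The *leading term* of a class in $F^1H^2(M)$ is its image in $H^1(S,R^1f_{M*}\mathbb Z)$.

**Proposition (4.5).** *The classes with leading term*
$$u+(\kappa_1a_1+\kappa_2a_2)w,\qquad u\in L^\perp,\ \kappa_j\in\mathbb Z,$$
*form a saturated sublattice $\mathbb L$ of rank $8$ in $H^2(M)/\mathrm{torsion}$, and there is an exact sequence*
$$0\to\textstyle\bigwedge^2H^1(M)\to\mathbb L\to L^\perp\to0 .$$

*Proof:* Since $N^0$ is projective, $H^3(S,\mathbb R)$ injects into $H^3(N^0,\mathbb R)$, and $d^0_2u=0$. Contraction on $R^1f_*\mathbb R$ is, up to sign, the cup product on the curves, as one checks on smooth fibres. So $\iota_cu=\pm p_*(H\cup u)$, which vanishes because $H^5(J)=0$. The group $H^3(S)=\xi\cdot H^1(S)$ is torsion-free. Hence $d_2u=0$ integrally, for $N$ and so for $M$.

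The subsheaf $H^1(B)\subset\mathcal H$ is rationally a direct summand, and $H^*(S)$ is torsion-free. By (4.1), $H^1(S,R^1f_{M*}\mathbb Z)$ therefore contains $L^\perp\oplus(H^1(S)\otimes H^1(\hat T))$ with torsion-free cokernel. On this subgroup the kernel of $d_2$ is $L^\perp\oplus H^1(S)w$.

Finally, $F^2H^2(M)=H^2(S)/d\xi=\mathbb Za_1a_2\oplus\mathbb Z/d$, and $H^2(M)/F^1$ is torsion-free by Lemma (4.2). ∎

**Proposition (4.6).** *If $n\ge3$, then $b_2(M)=8$.*

*Proof:* By the equality in (4.1), it suffices to show that $H^2(M,\mathbb Q)=F^1$. We use rational coefficients throughout this proof. Locally over $S$, apart from the parameter in $B_t$, the spaces $N$ and $M$ are $(K\times\hat J)/\ker\psi$ and $(K\times G)/\ker\psi$. Let $R^i_K$ be the direct images for $K\to P$. Let $j:P^\circ\to P$ be the inclusion of the locus of smooth curves.

*Step 1: $R^i_K=j_*j^*R^i_K$ for $i\le2$.* The fibre of $K$ over $C$ is irreducible if $H_1$ of the normalisation of $C$ maps onto $\Lambda$. Otherwise $C$ is the image of a curve on an unramified cover of $J$ of prime degree $l$. That curve has square $2n/l$. Such $C$ form a locus of codimension $n-n/l\ge2$ in $P$.

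Apply the decomposition theorem [BBD] to $K\to P$. A summand with support of codimension $e>0$ contributes only classes supported on the preimage, which also has codimension $e$. Such classes have degree at least $2e$. For $e=1$, those of degree two are generically multiples of the class of an irreducible principal divisor, and so vanish. Hence only the summands with full support contribute in degrees $\le2$. This gives
$$R^1_K=j_*j^*R^1_K,\qquad R^2_K=j_*j^*R^2_K\oplus\mathcal H^1\big(IC(j^*R^1_K)\big),$$
with $IC$ normalised to begin in degree zero.

For $n\geq3$ the linear system has no base points [BL, §10.1], so $\mathcal C_P$ is smooth. By the decomposition theorem for $p$, the last term above is a summand of the constant sheaf $R^2p_*\mathbb Q$. It is supported on the discriminant, so it is zero.

It follows that a class in $H^2(M)$ lies in $F^1$ if it vanishes on the smooth fibres.

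*Step 2: every class vanishes on the smooth fibres of $M$.* Choose a real subtorus $A\subset\hat J$ mapping to $B$ with finite kernel. Then $N$ is the quotient of $M\times A$ by that kernel, which acts on the smooth fibres of $M$ by translations. By averaging, we need only consider classes from $N$.

We have $H^0(P,R^1_K)=0$ and $\dim H^1(P,R^1_K)=5$, by (4.1). Since $b_2(K)=7$, the invariant cycle theorem shows that $H^0(P,R^2_K)$ is spanned by an ample class $\theta$. Identifying the cohomology of $\hat J$ and $J$ by $\psi$, we get
$$H^0(P,R^2f_*\mathbb Q)=\mathbb Q\theta\oplus H^2(J,\mathbb Q),$$
and all these classes come from $N^0_P$.

Split $\mathcal H_{\mathbb Q}$ into its constant part and the kernel $\mathcal V$ of the norm. The constant component of $c|_P$ is $\pm d\,\xi\otimes\gamma$. Its $\mathcal V$-component is non-zero. Otherwise $H$ would lie in $\xi\cdot H^1(J)$ on $\mathcal C_P$, whereas $H^3(P\times J)$ injects into $H^3(\mathcal C_P)$.

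By Step 1, contraction with $\theta$ is an isomorphism $\mathcal V\to R^1_K$. By Lemma (4.4), $d_2(a\theta+u)=0$ therefore forces $a=0$ and $u(\gamma,\cdot)=0$. Such a class $u$ vanishes on $\hat T$, and hence on the smooth fibres of $M$. ∎

*4.c The top intersection form.* For $u\in L^\perp$, put
$$u_T=u(\gamma,\gamma'),\qquad \lambda_j(u)=n\,u(g_j,\gamma)=r\,u(\beta_j,\gamma)-x_ju_T. \tag{4.7}$$
To compute intersection numbers we replace a line bundle on a spectral curve by a divisor, that is, by a set of points of the surface. This is the device used to separate variables in [HM]. The resulting formula is a twisted relative of the Fujiki relation in [Y].

**Theorem (4.8).** *If $\eta\in\mathbb L$ has leading term $u+(\kappa_1a_1+\kappa_2a_2)w$, then, with a sign independent of $\eta$,*
$$\int_M\eta^{2n}=\pm\frac{(2n)!}{n!}\,q(u)^{n-1}\,Q(\eta),$$
*where*
$$Q(\eta)=r^2q(u)+n\,u_T^2-n\big(\lambda_1(u)\kappa_2-\lambda_2(u)\kappa_1\big).$$

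*Proof:* The integral depends only on the leading term, which lifts to $N$. It equals $\pm\int_N\eta^{2n}b_1b_2$, where the $b_j$ are pulled back by $N\to B$. By multiplicativity of the Leray spectral sequence, this number is computed from the leading terms by the map of sheaves
$$\mathcal H^{\otimes(2n+2)}\to R^{2n+2}f_*\mathbb R=\mathbb R .$$

The fibre power $\mathcal C^{n+1}\to S$ gives a second such map, by sending a section of $\mathcal H$ to the sum of its $n+1$ pull-backs. For a smooth curve, $C^{n+1}\to \mathrm{Pic}^{n+1}(C)$ has degree $(n+1)!$. So the second map is $(n+1)!$ times the first over the smooth locus, and hence everywhere. We may therefore compute on $\mathcal C^{n+1}$.

After a finite cover of $B_t$, this space is the product of $\mathcal C_P^{n+1}$ with an elliptic curve. Since $\epsilon(x,a)=x+a$, the leading term of $\eta$ becomes
$$u+a_1\rho_1+a_2\rho_2,\qquad \rho_j=u(g_j,\cdot)+\kappa_jw\in H^1(J,\mathbb Q).$$
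Let $u_i$ and $L_i$ be the pull-backs from the $i$-th factor of $J^{n+1}$, and let $\Sigma:J^{n+1}\to J$ be the sum. Extracting the coefficient of $a_1a_2$,
$$\int_M\eta^{2n}=\pm\frac{2n(2n-1)}{(n+1)!}\int_{\mathcal C_P^{n+1}}\Big(\sum u_i\Big)^{2n-2}\,\Sigma^*(\rho_1\rho_2b_1b_2).$$
Here $\rho_1\rho_2b_1b_2=\pm D\,[\mathrm{pt}]$, where $D=\rho_1(\gamma)\rho_2(\gamma')-\rho_2(\gamma)\rho_1(\gamma')$.

The class of $\mathcal C_P^{n+1}$ in $P\times J^{n+1}$ is $\prod(\xi+L_i)$, which pushes forward to $\sum_{i<j}L_iL_j$. As $L_iu_i=0$,
$$\int L_1L_2\Big(\sum u_i\Big)^{2n-2}\Sigma^*[\mathrm{pt}]=\int L_1L_2\,(u_3+\dots+u_{n+1})^{2n-2}\,\Sigma^*[\mathrm{pt}]=(2n-2)!\,q(u)^{n-1}\cdot2n .$$
There are $\binom{n+1}2$ such terms, so
$$\int_M\eta^{2n}=\pm\frac{(2n)!}{n!}\,q(u)^{n-1}\,n^2D.$$

It remains to find $D$. Evaluate four-forms on $(g_1,g_2,\gamma,\gamma')$, using (3.1). The relation $L^2=2n$ shows that $[\mathrm{pt}]$ takes the value $r^2/n^2$. The relation $u\cdot L=0$ gives $u(g_1,g_2)=-u_T/n$. The Pfaffian of $u$ then gives
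$$u(g_1,\gamma)u(g_2,\gamma')-u(g_2,\gamma)u(g_1,\gamma')=-\frac{u_T^2}{n}-\frac{r^2}{n^2}\,q(u).$$
Hence $-n^2D=Q(\eta)$. ∎

**Lemma (4.9).** *The map $\lambda=(\lambda_1,\lambda_2):L^\perp\to\mathbb Z^2$ is divisible by $m$, and its image has index $r\,m\gcd(m,n/m)$. If $v$ is primitive, then $m$ is the largest integer dividing $\lambda$, and $u_T=1$ for some $u\in L^\perp$.*

*Proof:* Divisibility by $m$ is clear from (4.7). Put $e_j=u(\beta_j,\gamma)$. By (2.6),
$$u\cdot L=ku_T+e_1y_2-e_2y_1+r\,u(\beta_1,\beta_2)+x_2\,u(\beta_1,\gamma')-x_1\,u(\beta_2,\gamma').$$
So $(u_T,e)$ ranges over the solutions in $\mathbb Z^3$ of
$$ku_T+e_1y_2-e_2y_1\equiv0\pmod m. \tag{4.10}$$
They have index $m$, because $L$ is primitive.

On all of $\mathbb Z^3$, the map $(u_T,e)\mapsto re-u_Tx$ has image of index $rm$. Its kernel is spanned by $(r/m,x/m)$, where the left side of (4.10) equals $n/m$. Restricting to (4.10) thus multiplies the index by $\gcd(m,n/m)$.

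If $v$ is primitive, then $y$ is primitive modulo $m$, so (4.10) has a solution with $u_T=1$. It also has one with $u_T=0$ and $e$ primitive. An integer dividing $\lambda$ therefore divides $r$ and $x$. ∎

## 5. The classification

By Theorem (3.6), the results of Section 4 apply to every $M(X,v)$, including the Douady spaces. When $b_2=8$ we have $\mathbb L=H^2/\mathrm{torsion}$, and so
$$L^\perp=H^2/(\textstyle\bigwedge^2H^1+\mathrm{torsion})$$
depends only on the homotopy type.

**Lemma (5.1).** *Let $M,M'$ be two of the moduli spaces, both of dimension $2n$ and with $b_2=8$. Let $h:M\to M'$ be a continuous map of non-zero degree inducing an isomorphism $L'^\perp\to L^\perp$. Then $q\circ h^*=\pm q'$ and $Q\circ h^*=\pm(\deg h)\,Q'$.*

*Proof:* By Theorem (4.8),
$$(q\circ h^*)^{n-1}(Q\circ h^*)=\pm(\deg h)\,q'^{\,n-1}Q'.$$
The form $q\circ h^*$ has rank five and so is irreducible. It is therefore proportional to $q'$ or to $Q'$. Its radical contains $\bigwedge^2H^1(M')$, and that of $Q'$ does not. So it is proportional to $q'$. The factor is $\pm1$, because the two lattices have the same discriminant. ∎

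**Theorem (5.2).** *Consider the moduli spaces $M(X,v)$ with $v$ primitive and stably irreducible, and $n\ge3$.*

*a) The quadruple $(n,d,r,m)$ is an invariant of the homotopy type of $M(X,v)$.*

*b) If $m$ is coprime to $\gcd(r,n)/m$, then any two of the spaces with this quadruple are deformation equivalent. This applies in particular when $r$ is prime or coprime to $n$.*

*c) Every quadruple of positive integers with $n\geq 3$ and $m\mid\gcd(r,n)$ occurs.*

*Proof:* The dimension gives $n$, and Proposition (4.3) gives $d$. By Proposition (4.6) and Lemma (5.1), $\pm Q$ is a homotopy invariant. Its polarisation pairs $L^\perp$ with $\bigwedge^2H^1$ by $-n(\lambda_1\kappa_2-\lambda_2\kappa_1)$. So the elementary divisors of $\lambda$ are homotopy invariants. By Lemma (4.9) they are $m$ and $r\gcd(m,n/m)$. This proves a).

Part b) is Corollary (2.10).

For c) we use the surfaces of [Bou, §2], with a suitable Chern class. Let $r\ge2$, $k=n+1$ and $\nu=rk-n$. Take $B$ without complex multiplication, and let $\varphi:B\to\hat T$ be a cyclic isogeny of degree $\nu$. Then $\mathrm{Hom}(B,\hat T)=\mathbb Z\varphi$, and the type is primitive.

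Suppose that $L$ is a sum of two effective classes, with data $(r_i,j_i\varphi,k_i)$ as in (2.6) and $r_i>0$. Then $r_ik_i\ge\nu j_i^2$ and $j_1+j_2=1$. This gives $k\ge\nu/(r-1)>k$, a contradiction. By Lemma (2.7), the type is stably irreducible.

In suitable bases, $\varphi\beta_1=e_1$ and $\varphi\beta_2=\nu e_2$. Choose $X$ of degree $d$ with $\gamma=e_1+me_2$. Then $x=(-m,\nu)$, and $\gcd(r,m,\nu)=m$. ∎

**Theorem (5.3).** *Let $v$ be primitive and stably irreducible, with $n\ge3$. The following are equivalent.*

*a) $m=1$.*

*b) $M(X,v)$ is deformation equivalent to an unramified cover of $X^{[n]}$ of degree $r^2$.*

*c) $M(X,v)$ is homotopy equivalent to a finite unramified cover of $Y^{[n]}$, for some primary Kodaira surface $Y$.*

*Proof:* Theorem (3.6) shows that a) implies b), and clearly b) implies c).

Assume c), and let $h:M\to M'=Y^{[n]}$ be the resulting map. It is injective on rational cohomology, and hence bijective in degrees one and two, where the Betti numbers agree. It is also an isomorphism on $\pi_2$.

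We first check that $L'^\perp\to L^\perp$ is onto. Since $\pi_1(M')=H_1(Y)$, we have Hopf's sequence
$$\pi_2(M')\to H_2(M')\to\textstyle\bigwedge^2H_1(Y)\to0 .$$
Moving two of the points along loops gives a bilinear map from $H_1(Y)\times H_1(Y)$ to $H_2(M')$ which lifts the wedge product. So torsion elements of $\bigwedge^2H_1(Y)$ lift to torsion elements. It follows that the spherical classes are saturated in $H_2(M')/\mathrm{torsion}$.

An integral class on $M$ is the pull-back of a rational class on $M'$ which is integral on spheres. By saturation, this rational class agrees on spheres with an integral one. The difference lies in $\bigwedge^2H^1(M',\mathbb Q)$. This proves surjectivity.

By Lemma (5.1), $Q\circ h^*=\pm(\deg h)Q'$. Adding an element of $\bigwedge^2H^1(M')$ to the argument changes the left side by a multiple of $nm$. Since $\lambda'$ is onto, it can change the right side by $\pm n\deg h$. Hence $m\mid\deg h$.

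Let $u\in L^\perp$ be isotropic, and lift it to a class $h^*\eta'$. Then $q'(\eta')=0$, so $n\mid Q'(\eta')$, and therefore $nm\mid Q(h^*\eta')$. But $Q(h^*\eta')\equiv nu_T^2\pmod{nm}$. Thus $m\mid u_T^2$.

The lattice $L^\perp$ is generated by isotropic vectors. So any prime factor of $m$ divides $u_T$ for all $u\in L^\perp$. By Lemma (4.9), $m=1$. ∎

**Corollary (5.4).** *Let $v$ be any stably irreducible type with $r\ge2$ and $n\ge2$. Then $M(X,v)$ is not homotopy equivalent to the Douady space of points of a primary Kodaira surface.*

*Proof:* Such a Douady space has $b_2=8$, also for $n=2$ [Bou, §2]. By Lemma (5.1), a homotopy equivalence would preserve the index of the image of $\lambda$. By Lemma (4.9), this gives $rm\gcd(m,n/m)=1$. ∎

## 6. The remaining cases

Theorem (5.2) leaves three cases open.

When $v$ is primitive but $m$ and $\gcd(r,n)/m$ have a common factor, Proposition (2.9) shows that only finitely many deformation types share a given quadruple $(n,d,r,m)$. We have not decided whether there is more than one.

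When $v$ is not primitive, the torsion part of $c_1$ can no longer be removed as in Proposition (2.9), and it may give a further invariant. For $n\geq3$ the integer $rm\gcd(m,n/m)$ is still a homotopy invariant.

When $n=2$, the deformation equivalences of Corollary (2.10) and Theorem (3.6) still hold, as does Corollary (5.4). However, Proposition (4.6) does not apply, and we have not shown that the homotopy type determines $r$ and $m$.
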